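\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\wD}{\widetilde{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\sgn}{sgn}

\title[Representation stability of polyhedral products]{Necessary and sufficient conditions for representation stability of polyhedral products}
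\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of finite simplicial complexes $K_m$ with compatible actions of the symmetric groups gives rise to sequences of representations $\{H_i((X,A)^{K_m})\}$. Fu and Grbi\'c found sufficient conditions for their representation stability. For every based CW-pair $(X,A)$ of finite type with $X$ connected, we characterise the sequences $\{K_m\}$ for which stability holds. When the vertex sets are stable, we obtain the optimal stable range and an integral form of stability. We also find the order of growth of the Betti numbers when stability fails because $A$ is disconnected, and the optimal stable range for homotopy groups.
\end{abstract}

\maketitle

\section{Introduction}

Representation stability, due to Church and Farb~\cite{CF}, describes sequences of representations of the symmetric groups $\Sigma_m$ whose decompositions into irreducibles eventually cease to depend on $m$. Fu and Grbi\'c~\cite{FG} brought this notion into toric topology. We determine exactly when it holds for polyhedral products.

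A simplicial complex $K$ on a finite set $\V$ and a based pair $(X,A)$ define the polyhedral product
\[
(X,A)^K=\bigcup_{\sigma\in K}X^{\sigma}\times A^{\V\setminus\sigma}\subseteq X^{\V}.
\]
The pairs $(D^2,S^1)$ and $(D^1,S^0)$ give the moment-angle complex $\mathcal Z_K$ and the real moment-angle complex $\mathcal R_K$. We always take $X$ connected and of finite type.

Let $K_0\subseteq K_1\subseteq\cdots$ be a \emph{consistent sequence}: each $K_m$ is a finite simplicial $\Sigma_m$-complex and each inclusion $K_m\subseteq K_{m+1}$ is $\Sigma_m$-equivariant. The main theorem of Fu and Grbi\'c~\cite[Theorem 4.8]{FG} states that $\{\wH_i((X,A)^{K_m};\bk)\}$ is uniformly representation stable in characteristic zero, provided that the sequence is \emph{completely surjective} and \emph{stabiliser consistent}. These conditions concern the orbits and the stabilisers of finite sets of vertices. The theorem gives no converse and no stable range. Its proof uses that $A$ is connected, and the conclusion can fail otherwise (see Example~\ref{ex:FG}).

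Our main result is a criterion that is both necessary and sufficient, for an arbitrary consistent sequence and each individual pair $(X,A)$ (see Theorem~\ref{thm:main}). Call a sequence of finite $\Sigma_m$-sets \emph{stable} if its permutation representations are uniformly representation stable. This has a simple combinatorial meaning (see Definition~\ref{def:stable} and Proposition~\ref{prop:perm}). If $X$ is not rationally acyclic, the homology of $(X,A)^{K_m}$ is representation stable in every degree if and only if
\begin{itemize}
\item the vertex sets of the $K_m$ are stable, and
\item either $A$ is connected, or each face of $\bigcup_m K_m$ can be joined to all but finitely many vertices.
\end{itemize}
If $X$ is rationally acyclic, missing faces take over the role of vertices. For instance, the homology of $\mathcal Z_{K_m}$ is representation stable in every degree if and only if the missing faces of each fixed size form a stable sequence.

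For connected $A$, the sufficiency of stable vertex sets is in essence the theorem of~\cite{FG}. We make it quantitative and integral. Suppose that the two conditions above hold and that the number of vertices of $K_m$ is eventually a polynomial of degree $d$. Then, as soon as $K_m$ has acquired all its expected faces of dimension at most $i$, the $i$-th homology with any coefficients is induced from $\Sigma_0,\ldots,\Sigma_{di}$. In characteristic zero this gives the stable range $m\geq 2di$, which is optimal for all $d$ and $i$ (see Theorem~\ref{thm:range} and Proposition~\ref{prop:sharp}).

We give three applications. For stable vertex sets, the total Betti number in degrees at most $i$ is either eventually a polynomial or of order $2^{\Theta(m^e)}$, for an explicit integer $e\geq1$ (see Theorem~\ref{thm:growth}). The polynomial growth proved in~\cite[Theorem 5.3]{FG} holds over every field and without stabiliser consistency (see Theorem~\ref{thm:sign}). For simply connected $X$ and connected $A$, the groups $\pi_i((X,A)^{K_m})$ are stable as well, with optimal range $m\geq 2d(i-1)$ (see Theorem~\ref{thm:homotopy}).

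We rely on the decompositions of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}, whose equivariance was studied by Al-Raisi~\cite{Ali} and in~\cite{FG}. Induced sequences are those of Hemmer~\cite{He} and of Church, Ellenberg and Farb~\cite{CEF}. Ramos and White~\cite{RW}, and Ramos, Speyer and White~\cite{RSW}, described graphs, complexes and sets that are finitely generated functors on the category of finite sets and injections. Here no such functoriality is assumed. Syzygies of symmetric ideals, which are related to moment-angle complexes by Hochster's formula, are studied in~\cite{Ga,MR,NR}. Stability was first transferred from cohomology to homotopy groups by Kupers and Miller~\cite{KM}. For that step we use cubical diagrams, as does Gu\`es~\cite{Gu}.

\section{Homology of polyhedral products and its symmetries}

Throughout, $X$ is a connected CW-complex of finite type, $A$ is a subcomplex containing the base point $*$, $R$ is a commutative ring and $\bk$ is a field of characteristic zero. Every simplicial complex contains the empty face, and $\wH_{-1}(\{\emptyset\};R)=R$. Ghost vertices are allowed only in the auxiliary complexes $\Lambda$ of Lemmas~\ref{lem:F} and~\ref{lem:key}. We write $K_J$ for the full subcomplex on $J$. A \emph{missing face} is a minimal non-face. An inclusion of complexes induces a map of polyhedral products by putting $*$ in the new coordinates.

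A based homotopy equivalence of pairs induces homotopy equivalences of polyhedral products, compatible with inclusions and isomorphisms of complexes. After collapsing trees, we may therefore assume that the $0$-cells of $X$ are $*=a_0,a_1,\ldots,a_c$, with one in each component of $A$. Cells outside $A$ then have positive dimension, so
\begin{equation}\label{eq:skeleton}
\text{the $(i+1)$-skeleton of $(X,A)^K$ depends only on the faces with at most $i+1$ vertices.}
\end{equation}

For a chain complex $C$ and a subcomplex $D$ that is a summand in each degree, put
\[
(C,D)^K=\sum_{\sigma\in K}C^{\otimes\sigma}\otimes D^{\otimes(\V\setminus\sigma)}\subseteq C^{\otimes\V}.
\]
Permutations act with Koszul signs. If $C$ and $D$ are the cellular chains of $X$ and $A$ over $R$, this is the cellular chain complex of $(X,A)^K$. Write $C=R\{*\}\oplus\wC$ and $D=R\{*\}\oplus\wD$, where $\wC$ and $\wD$ are the kernels of the augmentations. Expanding the tensor products gives the homological form of the decomposition of~\cite{BBCG}:
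\begin{equation}\label{eq:split}
(C,D)^K=\bigoplus_{J\subseteq\V}(\wC,\wD)^{K_J},\qquad H_i((X,A)^K;R)=\bigoplus_{J\subseteq\V}\hH_i(K_J).
\end{equation}
Here $\hH_i(K_J)$ denotes the homology of $(\wC,\wD)^{K_J}$. An inclusion or isomorphism $g$ of complexes sends the summand $J$ to the summand $gJ$. The projection onto $(X,A)^{K_{\V'}}$ kills the summands with $J\not\subseteq\V'$ and is the identity on the others.

Let $I$ be the complex with basis $a$ in degree $0$ and $b$ in degree $1$, with $\partial b=a$, and let $I_0=R\{a\}$. Then $(I,I_0)^K$ is naturally the augmented simplicial chain complex of $K$, with a face $\rho$ placed in degree $|\rho|$.

\begin{lemma}\label{lem:F}
The complex $(\wC,\wD)^{K_J}$ is a direct sum of complexes $F(P,Q)$, with $c^{|Q|}$ copies for each decomposition $J=P\sqcup Q$. In particular, only $Q=\emptyset$ occurs if $A$ is connected. Moreover:
\begin{enumerate}
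\item[(a)] $H_i(F(\emptyset,Q))\cong\wH_{i-1}(K_Q;R)$.
\item[(b)] If $H_i(F(P,Q))\neq0$, there are $\sigma\in K_P$ and $0\leq p\leq i-|P|$ such that the complex $\Lambda=\{\rho\subseteq Q\mid\sigma\cup\rho\in K\}$ has $\wH_{p-1}(\Lambda;R)\neq0$.
\item[(c)] If $A$ is connected and $X$ is simply connected, then $\hH_i(K_J)=0$ for $J\neq\emptyset$ and $i\leq|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the splitting over $\Z$ and tensor with $R$. Choose $1$-chains $b_j$ with $\partial b_j=a_j-*$. Let $C^+\subseteq C$ consist of the $1$-cycles and all chains of degree at least $2$. Let $D^+$ be the part of $D$ in positive degrees. All $1$-cells of $A$ are loops, so $D^+\subseteq C^+$, and $D^+$ is a summand in each degree. Hence
\[
(\wC,\wD)\cong(C^+,D^+)\oplus(I,I_0)^{\oplus c}.
\]
Expand $(\wC,\wD)^{K_J}$ accordingly. Let $F(P,Q)$ be a summand with factors $(C^+,D^+)$ at $P$ and $(I,I_0)$ at $Q$. Part (a) is immediate.

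Extend a basis of $D^+$ to one of $C^+$, and filter $F(P,Q)$ by the total degree $q\geq|P|$ of the factors at $P$. The $q$-th graded piece is a direct sum over the basic tensors of degree $q$ in $(C^+)^{\otimes P}$ whose factors outside $D^+$ occupy a face $\sigma$. The corresponding summand is the augmented chain complex of $\Lambda$, with $\rho$ in degree $q+|\rho|$. This proves (b).

In (c) the complex $(\wC,\wD)^{K_J}$ starts in degree $|J|$, where it is spanned by tensors of $1$-cells. Take such a tensor, with its cells outside $A$ occupying the face $\sigma$. Choose $v\in\sigma$, or any $v\in J$ if $\sigma=\emptyset$. All the $1$-cells are cycles, and the one at $v$ bounds a $2$-chain of $X$. Substituting this $2$-chain shows that the tensor is a boundary in $(\wC,\wD)^{K_J}$.
\end{proof}

The next statement is an equivariant homological version of~\cite[Theorem 2.21]{BBCG}.

\begin{proposition}\label{prop:acyclic}
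Let $R=\bk$, suppose that $\wH_*(X;\bk)=0$, and put $E=\wH_*(A;\bk)$. Then, naturally for inclusions and isomorphisms of complexes,
\[
\hH_i(K_J)\cong\bigoplus_{0\leq p\leq i}\wH_{p-1}(K_J;\bk)\otimes(E^{\otimes J})_{i-p}.
\]
\end{proposition}

\begin{proof}
Choose cycles in $\wD$ representing a basis of $E$, and chains in $\wC$ that they bound. This gives a map $(E\otimes I,E\otimes I_0)\to(\wC,\wD)$ that is a quasi-isomorphism on both members. Filtering any $(C,D)^{K_J}$ by the size of faces gives the graded pieces $(C/D)^{\otimes\sigma}\otimes D^{\otimes(J\setminus\sigma)}$. So the natural map
\[
E^{\otimes J}\otimes(I,I_0)^{K_J}\cong(E\otimes I,E\otimes I_0)^{K_J}\longrightarrow(\wC,\wD)^{K_J}
\]
is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:twins}
If two distinct vertices $u,v$ of a finite complex $K$ belong to exactly the same missing faces, their transposition acts on $\wH_*(K;\bk)$ by $-1$.
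\end{lemma}

\begin{proof}
Write oriented simplices as exterior products. Each face $\rho$ containing neither $u$ nor $v$ can be joined to $u$, and also to $v$. The invariant chains are spanned by these $\rho$ and the chains $(u+v)\wedge\rho$. Multiplication by $\frac12(u+v)$ contracts the subcomplex of invariant chains, so the eigenvalue $+1$ does not occur in homology.
\end{proof}

\section{Supports in consistent sequences of simplicial complexes}

\subsection{Sequences of representations}

Write $V_\mu$ for the irreducible representation attached to a partition $\mu$. Put $V(\lambda)_m=V_{(m-|\lambda|,\lambda_1,\lambda_2,\ldots)}$ for $m\geq|\lambda|+\lambda_1$. Consider finite-dimensional $\bk\Sigma_m$-modules $U_m$ with $\Sigma_m$-maps $\psi_m\colon U_m\to U_{m+1}$. Following~\cite{CF}, the sequence is \emph{uniformly representation stable} with stable range $m\geq N$ if, for $m\geq N$, the map $\psi_m$ is injective, its image generates $U_{m+1}$ over $\Sigma_{m+1}$, and the multiplicity of each $V(\lambda)_m$ in $U_m$ is independent of $m$. The multiplicity is taken to be zero when $m<|\lambda|+\lambda_1$.

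Let $\Sigma_\infty=\bigcup_m\Sigma_m$ act on $\N=\{1,2,\ldots\}$. Suppose that it acts on a direct sum of $R$-modules $W(T)$ indexed by the finite sets $T\subset\N$. Suppose also that $gW(T)=W(gT)$, and that $g$ is the identity on $W(T)$ whenever it fixes $T$ pointwise. The sequence
\[
M(W)_m=\bigoplus_{T\subseteq[m]}W(T)\cong\bigoplus_{k\leq m}\Ind_{\Sigma_k\times\Sigma_{m-k}}^{\Sigma_m}W([k])\boxtimes R,
\]
with the inclusions as maps, is called \emph{induced}. It has \emph{degree at most $n$} if $W(T)=0$ for $|T|>n$. The following lemma is well known; see~\cite{He,CEF}.

\begin{lemma}\label{lem:pieri}
A finite-dimensional induced sequence over $\bk$ of degree at most $n$ is uniformly representation stable. Its stable range starts exactly at the maximum of $|\mu|+\mu_1$ over the constituents $V_\mu$ of the modules $W([k])$. This maximum is at most $2n$.
\end{lemma}

\begin{proof}
The maps are injective, and $M(W)_m$ generates $M(W)_{m+1}$ when $W([m+1])=0$. By Pieri's rule, $V(\lambda)_m$ occurs in the module induced from $V_\mu$, and then only once, if and only if $m-|\lambda|\geq\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots$. So the multiplicities are non-decreasing in $m$. The last constituent to appear is $\lambda=\mu$, at $m=|\mu|+\mu_1$.
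\end{proof}

\begin{lemma}\label{lem:weight}
If $\{U_m\}$ is uniformly representation stable, there is an integer $w$ such that $\dim U_m=O(m^w)$ and, for large $m$, the product $(1-t_0)\cdots(1-t_w)$ vanishes on $U_m$ for any pairwise disjoint transpositions $t_0,\ldots,t_w\in\Sigma_m$.
\end{lemma}

\begin{proof}
Only finitely many $\lambda$ occur in the stable range. Let $w$ bound their sizes. By Young's rule, $V(\lambda)_m$ embeds in the permutation module on ordered $|\lambda|$-tuples. Each such tuple is fixed by one of the commuting elements $t_j$.
\end{proof}

\subsection{Sequences of sets}

An element $y$ of a $\Sigma_\infty$-set is \emph{finitely supported} if, for some finite $S\subset\N$, it is fixed by every permutation that fixes $S$ pointwise. Such sets $S$ are closed under intersection, because $(a\,b)=(a\,x)(b\,x)(a\,x)$ for any third letter $x$. The smallest one is the \emph{support} $\supp y$, and $\supp gy=g\supp y$. For a finite set $J$ of finitely supported elements, $\supp J$ is the union of their supports. We shall often use the following observation:
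\begin{equation}\label{eq:move}
\text{if $y$ and $gy$ have supports in $[m]$, then $gy=hy$ for some $h\in\Sigma_m$.}
\end{equation}
Indeed, any $h$ that agrees with $g$ on $\supp y$ will do.

\begin{definition}\label{def:stable}
Let $Y_m$ be finite $\Sigma_m$-invariant subsets of a $\Sigma_\infty$-set. The sequence $\{Y_m\}$ is \emph{stable} if, for all large $m$, we have $Y_{m+1}=\Sigma_{m+1}Y_m$ and every element of $Y_m$ is finitely supported.
\end{definition}

In this case let $Y$ be the union of the $Y_m$ for large $m$, and put $Y[S]=\{y\in Y\mid\supp y\subseteq S\}$. We abbreviate $Y[[m]]$ to $Y[m]$. For some $n$ we have $Y_m=\Sigma_mY_n$ for all $m\geq n$. So $Y$ has finitely many orbits, and \eqref{eq:move} gives $Y_m=Y[m]$ as soon as $m\geq n$ and $[m]\supseteq\supp Y_n$. In particular, $Y[S]$ is finite for finite $S$. Compare~\cite[Theorem A]{RSW}.

\begin{proposition}\label{prop:perm}
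Let $Y_m$ be finite $\Sigma_m$-invariant subsets of a $\Sigma_\infty$-set. Suppose that $U_m$ has a basis $\{u_y\mid y\in Y_m\}$ with $gu_y=\pm u_{gy}$, and that $\psi_m(u_y)$ is $\pm u_y$ if $y\in Y_{m+1}$ and zero otherwise. If $\{U_m\}$ is a direct summand of a uniformly representation stable sequence, then $\{Y_m\}$ is stable. Conversely, if $\{Y_m\}$ is stable, the permutation representations $\bk Y_m$ are uniformly representation stable.
\end{proposition}

\begin{proof}
Injectivity and generation pass to direct summands, so $Y_{m+1}=\Sigma_{m+1}Y_m$ for large $m$. Give the rational span of the $u_y$ the inner product that makes them orthonormal. Pairwise disjoint transpositions $t_j$ act as commuting orthogonal involutions. By Lemma~\ref{lem:weight}, at most $w$ of them act by $-1$ on any common eigenvector. Therefore
\[
\sum_j\langle u_y-t_ju_y,u_y\rangle\leq 2w.
\]
Every term is non-negative, and it equals $1$ if $t_jy\neq y$. Hence a family of pairwise disjoint transpositions in $\Sigma_\infty$ that all move $y$ has at most $2w$ members. Take a maximal such family, and let $S$ be the set of letters it involves. Every transposition outside $S$ fixes $y$, so $y$ is finitely supported.

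Conversely, $\bk Y[m]$ is an induced sequence, with $W(T)$ spanned by the elements of support $T$. Lemma~\ref{lem:pieri} applies.
\end{proof}

\subsection{Sequences of complexes}

From now on, $\{K_m\}$ is a consistent sequence with vertex sets $\V_m$. Its union $K$ is a simplicial $\Sigma_\infty$-complex on $\V=\bigcup_m\V_m$.

The hypotheses of~\cite[Theorem 4.8]{FG} imply that $\{\V_m\}$ is stable. Complete surjectivity says that, for each $r$, there is an $n$ such that every $r$-tuple of vertices of $K_m$, $m\geq n$, is a $\Sigma_m$-translate of one in $K_n$. In particular, $\V_{m+1}=\Sigma_{m+1}\V_m$ for large $m$. Stabiliser consistency implies that each vertex is fixed by the symmetric group on all but a bounded number of letters. It is then finitely supported, by the maximal family argument above.

Suppose that $\{\V_m\}$ is stable. Let $d$ be the largest size of the support of a vertex. Since $|\V[m]|=\sum_k\binom mk|\{v\mid\supp v=[k]\}|$, this is the degree of the polynomial that eventually counts the vertices. Let $K[S]$ be the full subcomplex of $K$ on $\V[S]$.

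\begin{lemma}\label{lem:N}
If $\{\V_m\}$ is stable, then for every $r\geq1$ there is a least integer $N_r\geq0$ such that $K_m$ and $K[m]$ have the same faces with at most $r$ vertices for all $m\geq N_r$.
\end{lemma}

\begin{proof}
Every such face of $K$ has a translate in the finite complex $K[dr]$, so there are finitely many orbits. For large $m$ we have $\V_m=\V[m]$, and $K_m$ contains a representative of each orbit. Now apply \eqref{eq:move}.
\end{proof}

\begin{definition}
The complex $K$ has \emph{cofinite links} if, for each $\sigma\in K$, we have $\sigma\cup\{v\}\in K$ for all but finitely many $v\in\V$.
\end{definition}

By the pigeonhole principle, this is equivalent to saying that each finite set $\rho$ lies in only finitely many missing faces with $|\rho|+1$ vertices. For stable $\{\V_m\}$, define
\[
e_i=\max\bigl\{|\supp v\setminus\supp(\tau\setminus\{v\})|\ :\ v\in\tau,\ \tau\text{ a missing face of }K,\ |\tau|\leq i+1\bigr\},
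\]
with $e_i=0$ if there is no such $\tau$.

\begin{lemma}\label{lem:cofinite}
Let $\{\V_m\}$ be stable. Then $K$ has cofinite links if and only if all $e_i$ vanish. In that case $\sigma\cup\{v\}\in K$ whenever $\sigma\in K$ and $\supp v\not\subseteq\supp\sigma$.
\end{lemma}

\begin{proof}
Let $\rho\cup\{v\}$ be a missing face with $\supp v\not\subseteq\supp\rho$. Then $v$ has infinitely many translates under the permutations fixing $\supp\rho$ pointwise, and none of them can be joined to $\rho$. Conversely, suppose that all $e_i$ vanish, that $\sigma\in K$, and that $\sigma\cup\{v\}\notin K$. Then $\sigma\cup\{v\}$ contains a missing face through $v$, so $v$ lies in the finite set $\V[\supp\sigma]$.
\end{proof}

The next lemma is what allows $A$ to be disconnected. Its proof is a link and deletion induction, of the kind used by Meshulam~\cite{Me} for independence complexes.

\begin{lemma}\label{lem:key}
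Let $\Lambda$ be a simplicial complex on a finite set $Q$, possibly with ghost vertices. Let a set $s(v)$ with at most $d$ elements be given for each $v\in Q$, and put $s(\rho)=\bigcup_{v\in\rho}s(v)$. Let $e\geq0$, and suppose that
\[
\rho\in\Lambda\ \text{ and }\ |s(v)\setminus s(\rho)|>e\quad\Longrightarrow\quad\rho\cup\{v\}\in\Lambda.
\]
Suppose also that $\wH_{p-1}(\Lambda;R)\neq0$.
\begin{enumerate}
\item[(a)] If $e=0$, then $|s(Q)|\leq dp$.
\item[(b)] There is a set $S$ with $|S|\leq d^2p$ such that $|s(v)\setminus S|\leq e$ for all $v\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in Q$, the complex $\Lambda_{Q\setminus v}$ satisfies the displayed hypothesis. If $\{v\}\in\Lambda$, so does the link $\lk v$, on the set $Q\setminus v$ and with $s'(u)=s(u)\setminus s(v)$. In that case there is an exact sequence
\[
\wH_{p-1}(\Lambda_{Q\setminus v})\longrightarrow\wH_{p-1}(\Lambda)\longrightarrow\wH_{p-2}(\lk v).
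\]
Thus either $\wH_{p-1}(\Lambda_{Q\setminus v})\neq0$, or else $\{v\}\in\Lambda$ and $\wH_{p-2}(\lk v)\neq0$. We prove both parts by induction on $|Q|$, noting that $p\geq0$.

(a) The case $Q=\emptyset$ is clear, so choose $v\in Q$. If $s(v)\not\subseteq s(Q\setminus v)$, then $\Lambda$ is a cone with apex $v$, which is impossible. So $s(Q)=s(Q\setminus v)$. The first alternative now gives $|s(Q)|\leq dp$. The second gives $|s(Q)\setminus s(v)|\leq d(p-1)$, which also suffices.

(b) Call a sequence $u_1,\ldots,u_t$ in $Q$ \emph{free} if each of the disjoint sets $B_j=s(u_j)\setminus s(\{u_1,\ldots,u_{j-1}\})$ has more than $e$ elements. We claim that $t\leq dp$. The $u_j$ form a face. So if they exhaust $Q$, then $\Lambda$ is a simplex, which forces $t=0$. Otherwise choose $v\in Q$ different from all $u_j$. Under the first alternative, the claim follows by induction. Under the second, the $u_j$ with $B_j\cap s(v)=\emptyset$ form a free sequence for $s'$ of length at least $t-d$, so $t-d\leq d(p-1)$. This proves the claim. Now take a free sequence that cannot be extended, and put $S=s(\{u_1,\ldots,u_t\})$.
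\end{proof}

We shall also meet vertices that are finitely supported only up to a sign.

\begin{lemma}\label{lem:twist}
Suppose that $\V_{m+1}=\Sigma_{m+1}\V_m$ for large $m$, and that each vertex is fixed by all even permutations outside some finite set. Then:
\begin{enumerate}
\item[(a)] There is an automorphism $\iota$ of $K$ that commutes with $\Sigma_\infty$ and satisfies $\iota^2=1$, such that on any finite set of vertices $\iota$ agrees with all transpositions outside some finite set.
\item[(b)] Define the \emph{twisted action} by $g\star v=gv$ for even $g$ and $g\star v=\iota gv$ for odd $g$. For large $m$ the set $\V_m$ is invariant under the twisted action of $\Sigma_m$, and $\{\V_m\}$ is stable for this action.
\item[(c)] For each $r$ and all large $m$, the complexes $K_m$ and $K_{\V_m}$ have the same faces with at most $r$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
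A product of two transpositions is even. So all transpositions $t$ outside a suitable finite set send $v$ to the same vertex, which we call $\iota v$. On any finite set of vertices, $\iota$ agrees with a single such $t$, and $t$ may be chosen to commute with a given $g$. This gives (a).

Choose $n$ with $\V_m=\Sigma_m\V_n$ for $m\geq n$. For large $m$ we have $\iota\V_n\subseteq\V_m$, hence $\iota\V_m=\V_m$ and $\V_{m+1}=\Sigma_{m+1}\star\V_m$. For a transposition $t$ as above, $t\star v=\iota^2v=v$. This gives (b).

As in Lemma~\ref{lem:N}, the faces with at most $r$ vertices form finitely many twisted orbits, with representatives $\sigma_j$. For large $m$, the complex $K_m$ contains every $\sigma_j$ and $\iota\sigma_j$. By \eqref{eq:move}, any such face of $K_{\V_m}$ is $h\star\sigma_j$ with $h\in\Sigma_m$. It therefore equals $h\sigma_j$ or $h\iota\sigma_j$, and lies in $K_m$.
\end{proof}

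\section{Stable range and criteria for polyhedral products}

We first prove stability with an explicit range.

\begin{theorem}\label{thm:range}
Let $\{\V_m\}$ be stable, and suppose that $A$ is connected or that $K$ has cofinite links. For $m\geq N_{i+1}$, the sequence $\{H_i((X,A)^{K_m};R)\}$ agrees with an induced sequence of degree at most $di$:
\[
H_i((X,A)^{K_m};R)\cong\bigoplus_{k\leq\min(di,m)}\Ind_{\Sigma_k\times\Sigma_{m-k}}^{\Sigma_m}W_i([k])\boxtimes R,\qquad W_i(T)=\bigoplus_{\supp J=T}\hH_i(K_J).
\]
In particular, $\{H_i((X,A)^{K_m};\bk)\}$ is uniformly representation stable with stable range
\[
m\geq\max(2di,N_{i+1}).
\]
If $A$ is connected, $X$ is simply connected and $i\geq1$, then $di$ can be replaced by $d(i-1)$ throughout.
\end{theorem}

\begin{proof}
By \eqref{eq:skeleton}, we may replace $K_m$ by $K[m]$ for $m\geq N_{i+1}$. By \eqref{eq:split},
\[
H_i((X,A)^{K[m]};R)=\bigoplus_{T\subseteq[m]}W_i(T).
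\]
A permutation that fixes $T$ pointwise fixes every vertex of any $J$ with support $T$. So this sequence is induced. Over a field each $W_i(T)$ is finite-dimensional, as $\V[T]$ is finite.

It remains to show that $\hH_i(K_J)\neq0$ implies $|\supp J|\leq di$. Take $J=P\sqcup Q$, $\sigma$, $p$ and $\Lambda$ as in Lemma~\ref{lem:F}(b). If $A$ is connected, then $J=P$ has at most $i$ elements and we are done. Otherwise put $s(v)=\supp v\setminus\supp P$ for $v\in Q$. If $\rho\in\Lambda$ and $s(v)\not\subseteq s(\rho)$, then $\supp v\not\subseteq\supp(\sigma\cup\rho)$. Hence $\rho\cup\{v\}\in\Lambda$ by Lemma~\ref{lem:cofinite}. Lemma~\ref{lem:key}(a) now gives
\[
|\supp J|=|\supp P|+|s(Q)|\leq d|P|+dp\leq di.
\]
The stable range follows from Lemma~\ref{lem:pieri}, and the last assertion from Lemma~\ref{lem:F}(c).
\end{proof}

\begin{proposition}\label{prop:sharp}
For all $d,i\geq1$, the bound $2di$ is attained by sequences with $K_m=K[m]$, both for $(S^1,*)$ and for $(D^1,S^0)$. For $i\geq3$, the bound $2d(i-1)$ is attained by moment-angle complexes. The term $N_{i+1}$ cannot be omitted.
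\end{proposition}

\begin{proof}
Let $\V$ consist of the pairs $(j,T)$ with $j\in[n]$ and $T$ a $d$-element subset of $\N$. Let $J_0=\{(1,T_1),\ldots,(n,T_n)\}$, where the $T_j$ partition $[dn]$. A permutation that preserves $J_0$ fixes each of its vertices. So if $\hH_i(K_{J_0})\neq0$, summing a non-zero class over its translates shows that $W_i([dn])$ contains the trivial representation. By Lemma~\ref{lem:pieri}, the stable range then starts no earlier than $2dn$.

For $(S^1,*)$, take $n=i$ and let $K$ contain all finite subsets of $\V$. Then $\hH_i(K_{J_0})=\bk$. The same tori, with the same actions, arise for $(D^1,S^0)$ if each vertex is replaced by two vertices and these pairs are the only missing faces. For $(D^2,S^1)$, take $n=i-1$ and $K$ discrete. Then $\hH_i(K_{J_0})\cong\wH_0(K_{J_0};\bk)\neq0$ by Proposition~\ref{prop:acyclic}.

Finally, let $K_m=\partial\Delta^i$ for $m<N$ and $K_m=\Delta^i$ for $m\geq N$, with trivial actions. Then $N_{i+1}=N$, and the map $S^i=\mathcal R_{K_{N-1}}\to\mathcal R_{K_N}=D^{i+1}$ is not injective on $H_i$.
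\end{proof}

\begin{lemma}\label{lem:exp}
Let $\{\V_m\}$ be stable, let $A$ be disconnected, and suppose that $e=e_i\geq1$. There are $j\leq i$ and $n$ such that, over any field and for large $m$,
\[
\dim H_j((X,A)^{K_m})\geq 2^{\binom{m-n}{e}}-1.
\]
\end{lemma}

\begin{proof}
Choose a missing face $\rho\cup\{v\}$ with $j=|\rho|\leq i$ and $|\supp v\setminus\supp\rho|=e$, and put $n=|\supp\rho|$. For large $m$, the elements of $\Sigma_m$ fixing $\supp\rho$ pointwise carry $v$ to at least $\binom{m-n}e$ vertices $u$. For each of them, $\rho\cup\{u\}$ is a missing face of $K_m$.

Let $Q$ be the union of $\rho$ with a non-empty set of these vertices. Then $\rho$ is a maximal face of $(K_m)_Q$, and it occurs in the cycle $\partial(\rho\cup\{u\})$ for $u\in Q\setminus\rho$. This cycle is therefore not a boundary. By Lemma~\ref{lem:F}(a), each such $Q$ contributes to $H_j((X,A)^{K_m})$.
\end{proof}

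Let $\MF_r(K_m)$ be the set of missing faces of $K_m$ with $r$ vertices. Let $\MF^\bullet_r(K_m)$ be the set of pairs $(\tau,v)$ with $v\in\tau\in\MF_r(K_m)$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\{K_m\}$ be any consistent sequence, and put $E=\wH_*(A;\bk)$. The sequences $\{H_i((X,A)^{K_m};\bk)\}$ are uniformly representation stable for all $i$ if and only if
\begin{itemize}
\item[$(\dagger)$] $A$ is connected or $K$ has cofinite links,
\end{itemize}
and the applicable condition in the following list holds.
\begin{enumerate}
\item If $\wH_*(X;\bk)\neq0$: the sequence $\{\V_m\}$ is stable.
\item If $\wH_*(X;\bk)=0$ and $\dim E\geq2$: the sequence $\{\MF^\bullet_r(K_m)\}$ is stable for every $r$.
\item If $\wH_*(X;\bk)=0$ and $E$ is one-dimensional of odd degree: the sequence $\{\MF_r(K_m)\}$ is stable for every $r$.
\item If $\wH_*(X;\bk)=0$ and $E$ is one-dimensional of even degree: the condition in \textup{(3)} holds and, for every finite $J\subseteq\V$ with $\wH_*(K_J;\bk)\neq0$, all transpositions outside some finite set induce even permutations of $J$.
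\item If $\wH_*(X;\bk)=0$ and $E=0$: no condition.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (5), $A$ is connected and all the polyhedral products are acyclic over $\bk$, by Proposition~\ref{prop:acyclic}.

In case (1), sufficiency is Theorem~\ref{thm:range}. For necessity, choose $j$ with $\wH_j(X;\bk)\neq0$. The summands with $|J|=1$ in \eqref{eq:split} show that $\{\wH_j(X;\bk)\otimes\bk\V_m\}$ is a direct summand of the $j$-th homology sequence. So $\{\V_m\}$ is stable by Proposition~\ref{prop:perm}. If $(\dagger)$ failed, Lemmas~\ref{lem:cofinite} and~\ref{lem:exp} would give exponential growth, contrary to Lemma~\ref{lem:weight}.

We treat cases (2)--(4) together.

\emph{Step 1: the conditions on missing faces are necessary.} In Proposition~\ref{prop:acyclic}, consider the terms with $|J|=r\geq2$ and $p=r-1$. A complex on $r$ vertices has $\wH_{r-2}\neq0$ only if it is the boundary of a simplex. So the homology sequence has the direct summand
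\[
\bigoplus_{\tau\in\MF_r(K_m)}\wH_{r-2}(\partial\tau;\bk)\otimes E^{\otimes\tau}.
\]
The term $\tau$ maps isomorphically if $\tau\in\MF_r(K_{m+1})$, and to zero otherwise. Fix a homogeneous basis of $E$, and let $x$ be one of its elements. The tensors with all factors equal to $x$ span a further direct summand, lying in a single degree. It has the form required in Proposition~\ref{prop:perm}, with $Y_m=\MF_r(K_m)$. If $y$ is a second basis element, the tensors with one factor $y$ and $r-1$ factors $x$ give such a summand with $Y_m=\MF_r^\bullet(K_m)$. This proves Step 1.

Stability of $\{\MF^\bullet_r(K_m)\}$ implies that of $\{\MF_r(K_m)\}$. For both directions of the proof, we may therefore assume from now on that every $\{\MF_r(K_m)\}$ is stable.

\emph{Step 2: discarding large missing faces.} Fix $i$. Let $\V'_m$ be the union of the missing faces of $K_m$ with at most $i+1$ vertices. Let $L_m$ be the complex on $\V'_m$ whose missing faces are exactly these. For large $m$ they remain missing faces of $K_{m+1}$, and $\V'_{m+1}=\Sigma_{m+1}\V'_m$. Moreover, any missing face of $L_{m+1}$ contained in $\V'_m$ is a non-face of $K_m$ with at most $i+1$ vertices, hence a non-face of $L_m$. Thus $L_m$ is a full subcomplex of $L_{m+1}$. Disregarding small $m$, we obtain a consistent sequence. The missing faces of its union $L$ are those of $K$ with at most $i+1$ vertices.

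If $J\subseteq\V'_m$, then $(K_m)_J$ and $(L_m)_J$ have the same faces with at most $i+1$ vertices. If $J$ contains some $v\notin\V'_m$, every face of $(K_m)_J$ with at most $i$ vertices can be joined to $v$, so $\wH_{p-1}((K_m)_J;\bk)=0$ for $p\leq i$. Proposition~\ref{prop:acyclic} gives isomorphisms of sequences
\begin{equation}\label{eq:L}
H_j((X,A)^{K_m};\bk)\cong H_j((X,A)^{L_m};\bk)\qquad(j\leq i,\ m\text{ large}).
\end{equation}

\emph{Step 3: twisting the action.} Each vertex of $L$ lies in a finitely supported missing face $\tau$. The group of even permutations outside the support of $\tau$ is infinite and simple. It acts on the finite set $\tau$, so it acts trivially. Hence Lemma~\ref{lem:twist} applies to $\{L_m\}$. With the twisted action, $\{L_m\}$ is a consistent sequence with stable vertex sets.

Suppose that $(\dagger)$ fails. Then $A$ is disconnected and, by the description of cofinite links in terms of missing faces, $L$ does not have cofinite links for a suitable $i$. Dimensions do not depend on the action. So Lemmas~\ref{lem:cofinite} and~\ref{lem:exp}, applied to the twisted sequence, give exponential growth in \eqref{eq:L}. Thus $(\dagger)$ is necessary.

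Suppose that $(\dagger)$ holds. By the same description, it also holds for $L$. Theorem~\ref{thm:range} shows that \eqref{eq:L} is uniformly representation stable for the twisted action. It is therefore stable for the original action whenever $\iota$ acts trivially on it. In case (2) the vertices of $L$ are finitely supported, so $\iota=1$. This completes case (2).

\emph{Step 4: the action of $\iota$ in cases (3) and (4).} Let $E$ lie in degree $n$. The involution $\iota$ preserves each missing face of $L$, because these are finitely supported. So $v$ and $\iota v$ always belong to the same missing faces. If $\wH_*(L_J;\bk)\neq0$, then $L_J$ is not a cone. Hence $J$ is a union of missing faces, and $\iota J=J$. Write $\iota|_J$ as a product of $q$ disjoint transpositions. By Lemma~\ref{lem:twins}, $\iota$ acts on $\wH_*(L_J;\bk)\otimes E^{\otimes J}$ by the scalar
\[
(-1)^q(-1)^{nq}.
\]
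For odd $n$ this is $1$, which completes case (3).

Let $n$ be even. The terms occurring in \eqref{eq:L} have $p\leq i$, and then $\wH_{p-1}(L_J;\bk)=\wH_{p-1}(K_J;\bk)$. The parity condition in (4) makes $q$ even for all non-zero terms, which proves sufficiency. Conversely, suppose that $\wH_{p-1}(K_J;\bk)\neq0$, and take $i=p+n|J|$. As in Step 2, $J$ consists of vertices of $L$. If $q$ were odd, then for every large $m$ the group $H_i((X,A)^{K_m};\bk)$ would contain a non-zero class on which all transpositions outside a fixed finite set act by $-1$. This contradicts Lemma~\ref{lem:weight}. So $q$ is even, which is the parity condition.
\end{proof}

\begin{corollary}\label{cor:ma}
The homology of $\mathcal Z_{K_m}$ over $\bk$ is uniformly representation stable in every degree if and only if $\{\MF_r(K_m)\}$ is stable for every $r$. If $\{\V_m\}$ is stable, the homology of $\mathcal R_{K_m}$ over $\bk$ is uniformly representation stable in every degree if and only if each letter in the support of a missing face of $K$ lies in the supports of at least two of its vertices.
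\end{corollary}

\begin{proof}
The first statement is case (3) of Theorem~\ref{thm:main}. The second follows from Theorem~\ref{thm:range} and Lemmas~\ref{lem:weight}, \ref{lem:cofinite} and~\ref{lem:exp}.
\end{proof}

The following examples illustrate the range and the criteria.

\begin{example}\label{ex:FG}
The joins of skeleta of simplices in~\cite[Construction 4.3]{FG} have $d=1$ and $N_r=0$. The duals of truncated cubes in~\cite[Construction 4.4]{FG} have $d=1$ and $N_r\leq r+1$. For connected $A$, their stable ranges are therefore $m\geq2i$ and $m\geq\max(2i,i+2)$, respectively. Neither family has cofinite links, so neither is stable in all degrees for any disconnected $A$. For instance, if $K_m$ consists of $m$ points, then $\mathcal R_{K_m}$ is the graph of the $m$-cube, whose first Betti number is $(m-2)2^{m-1}+1$.
\end{example}

\begin{example}
Let $K_m$ be the $k$-skeleton of the simplex on $[m]$, and let $i\geq2k+3$. In Proposition~\ref{prop:acyclic}, only the sets $J$ of size $i-k-1$ contribute to $H_i(\mathcal Z_{K_m};\bk)$. The group $\wH_k(K_J;\bk)$ is the $(k+1)$-st exterior power of the standard representation, and $E^{\otimes J}$ is the sign representation. So the sequence is induced from $V_\mu$ with $\mu=(k+2,1^{i-2k-3})$. This agrees with~\cite{Ga}; the sign is omitted in~\cite[Example 4.13]{FG}. The stable range is exactly $m\geq i+1$, whatever the value of $k$.
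\end{example}

\begin{example}
Let the vertices of $K_m$ be the edges of the complete graph on $[m]$, and let the faces be the forests. The missing faces are the cycles, and each point of a cycle lies on two of its edges. Hence $\{H_i((X,A)^{K_m};\bk)\}$ is stable for $m\geq4i$ for every pair $(X,A)$, including $(D^1,S^0)$.
\end{example}

\begin{example}\label{ex:sign}
Let $K_m$ consist of two points, interchanged by the odd permutations. This sequence is completely surjective, but its vertex sets are not stable. The action on the homology of $\mathcal Z_{K_m}=S^3$ is trivial, in accordance with case (3). On the other hand, $H_1(\mathcal R_{K_m};\bk)$ is the sign representation, so the parity condition in case (4) is needed.
\end{example}

\section{Applications to Betti numbers and homotopy groups}

We begin with the growth of the Betti numbers $b_j(m)$ of $(X,A)^{K_m}$, taken over an arbitrary field.

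\begin{theorem}\label{thm:growth}
Let $\{\V_m\}$ be stable and fix $i$. If $A$ is connected or $e_i=0$, then for each $j\leq i$ the function $b_j(m)$ is a polynomial of degree at most $dj$ for all $m\geq N_{j+1}$. Otherwise
\[
\log\bigl(b_0(m)+\cdots+b_i(m)\bigr)=\Theta(m^{e_i}).
\]
\end{theorem}

\begin{proof}
Put $e=e_i$. Let $K'$ be the complex on $\V$ whose missing faces are those of $K$ with at most $i+1$ vertices. By \eqref{eq:skeleton}, we may compute $b_j(m)$ from $K'[m]$ when $j\leq i$ and $m\geq N_{j+1}$. If $A$ is connected or $e=0$, Theorem~\ref{thm:range} applies to $\{K'[m]\}$. It gives $b_j(m)=\sum_{k\leq dj}\binom mk\dim W_j([k])$.

In the remaining case, the lower bound is Lemma~\ref{lem:exp}. For the upper bound, note that $\sigma\cup\{v\}\in K'$ whenever $\sigma\in K'$ and $|\supp v\setminus\supp\sigma|>e$. Suppose that a summand $F(P,Q)$ for $K'[m]$ has homology in a degree $j\leq i$. Then $|P|\leq i$. Apply Lemma~\ref{lem:F}(b), and then Lemma~\ref{lem:key}(b) with $s(v)=\supp v\setminus\supp P$. We obtain $S\subseteq[m]$ with $|S|\leq di+d^2i$ such that $|\supp v\setminus S|\leq e$ for all $v\in Q$.

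There are polynomially many choices of $P$ and $S$. For each $S$, only $O(m^e)$ vertices of $K'[m]$ satisfy the last inequality. So, counting the $c^{|Q|}$ copies, at most $2^{O(m^e)}$ summands contribute. The rank of each of them in degree $j$ is bounded by a fixed polynomial in $m$.
\end{proof}

Example~\ref{ex:sign} shows that stabiliser consistency cannot simply be dropped from the theorem of Fu and Grbi\'c. The sign representation is, however, the only obstruction.

\begin{theorem}\label{thm:sign}
Suppose that $\V_{m+1}=\Sigma_{m+1}\V_m$ for large $m$ and that $\Sigma_\infty$ has finitely many orbits on $\V\times\V$. Both conditions hold if $\{K_m\}$ is completely surjective. Suppose also that $(\dagger)$ holds. Then each $b_i(m)$ is eventually a polynomial, and for large $m$
\[
H_i((X,A)^{K_m};\bk)\cong U_m^+\oplus(U_m^-\otimes\sgn),
\]
where $\{U^+_m\}$ and $\{U^-_m\}$ are uniformly representation stable.
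\end{theorem}

\begin{proof}
The stabiliser $H$ of a vertex has finitely many double cosets in $\Sigma_\infty$. If $Y\subseteq\N$ is $H$-invariant, the function $g\mapsto|gY\setminus Y|$ is constant on double cosets, so it is bounded. This forces $Y$ to be finite or cofinite. Since this holds for every union of orbits, $H$ has a cofinite orbit $\Omega$.

Suppose that $H$ preserves a non-trivial system of blocks in $\Omega$. The blocks are finite, because an element that moves a block moves all its points. The number of blocks whose image under $g$ is not a block is then constant on double cosets and unbounded, a contradiction. So $H$ is primitive on $\Omega$.

By the Jordan--Wielandt theorem~\cite[Section 3.3]{DM}, a primitive group on an infinite set that contains a non-identity permutation moving only finitely many points contains the alternating group. The subgroup of $H$ that fixes $\N\setminus\Omega$ pointwise has finite index, and the alternating group on $\Omega$ has no proper subgroup of finite index. Hence $H$ contains all even permutations of $\Omega$.

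Lemma~\ref{lem:twist} therefore applies. By its part (c) and \eqref{eq:skeleton}, we may replace $K_m$ by $K_{\V_m}$. Theorem~\ref{thm:range}, applied to the twisted action, shows that the homology is eventually an induced sequence $M(W)$ of finite degree. This gives the statement on Betti numbers. The involution $\iota$ commutes with the action, so it preserves each $W(T)$. Over $\bk$, let $W^\pm$ be its eigenspaces and put $U^\pm=M(W^\pm)$. The original action agrees with the twisted one on $U^+$, and differs from it by the sign on $U^-$.
\end{proof}

We conclude with homotopy groups. We use Goodwillie's form of the Blakers--Massey theorem~\cite[Theorem 2.5]{Go}. Let $\mathcal X$ be a cube of spaces indexed by the subsets of a set $S$ with $n\geq1$ elements. Suppose that, for each non-empty $T\subseteq S$, the face $\{\mathcal X(U)\}_{U\subseteq T}$ is $\kappa(T)$-cocartesian, where $\kappa$ is non-decreasing. Then $\mathcal X$ is $\kappa_0$-cartesian, where $\kappa_0$ is the minimum of $1-n+\sum_\alpha\kappa(T_\alpha)$ over the partitions $\{T_\alpha\}$ of $S$.

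\begin{theorem}\label{thm:homotopy}
Let $\{\V_m\}$ be stable, $X$ simply connected, $A$ connected and $i\geq2$. For $m\geq N_{i+1}$, the sequence $\{\pi_i((X,A)^{K_m})\}$ agrees with an induced sequence of finitely generated abelian groups of degree at most $d(i-1)$. After tensoring with $\bk$, it is uniformly representation stable for $m\geq\max(2d(i-1),N_{i+1})$. The bound $2d(i-1)$ is optimal for all $d$ and $i$.
\end{theorem}

\begin{proof}
By \eqref{eq:skeleton} we may assume that $K_m=K[m]$. The case $d=0$ is trivial, so let $d\geq1$. Put $Z(S)=(X,A)^{K[S]}$. Its $1$-skeleton lies in the wedge of the coordinate copies of $X$. So $Z(S)$ is simply connected and of finite type, and its homotopy groups are finitely generated.

For $T\subseteq S$, projection is a retraction $Z(S)\to Z(T)$. The resulting idempotents $\varepsilon_T$ of $Z(S)$ satisfy $\varepsilon_T\varepsilon_{T'}=\varepsilon_{T\cap T'}$. Decomposing under the commuting idempotents $\varepsilon_{S\setminus x}$, $x\in S$, gives
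\[
\pi_iZ(S)=\bigoplus_{T\subseteq S}\Pi_i(T),\qquad\Pi_i(T)=\bigcap_{x\in T}\ker\bigl(\pi_iZ(T)\to\pi_iZ(T\setminus x)\bigr).
\]
A permutation that fixes $T$ pointwise is the identity on $Z(T)$, so the sequence is induced. We must show that $\Pi_i(S)=0$ if $n=|S|>d(i-1)$.

Consider the cube of projections $\mathcal X(U)=Z(S\setminus U)$, $U\subseteq S$. Its maps have compatible sections. Taking fibres one direction at a time shows that $\Pi_i(S)$ is the $i$-th homotopy group of its total fibre.

By \eqref{eq:split}, the cube of integral cellular chains is a direct sum of cubes indexed by the supports $T'\subseteq S$. Restrict to the face $U\subseteq T$, where $T\neq\emptyset$. The summand $T'$ is constant in some direction unless $T'\supseteq T$, and in that case it is concentrated at $U=\emptyset$. The total cofibre of this face therefore has reduced homology
\[
\bigoplus_{T\subseteq T'\subseteq S}W_{j-|T|}(T')
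\]
in degree $j$. By Lemma~\ref{lem:F}(c), $W_q(T')=0$ for $q\leq\lceil|T'|/d\rceil$. So this homology vanishes for $j\leq\kappa(T)=|T|+\lceil|T|/d\rceil$.

The homotopy colimit of the $\mathcal X(U)$ with $U\subsetneq T$ is simply connected, since all these spaces are simply connected and the indexing poset has a least element. By Whitehead's theorem, the face is $\kappa(T)$-cocartesian. For any partition of $S$,
\[
1-n+\sum_\alpha\kappa(T_\alpha)=1+\sum_\alpha\lceil|T_\alpha|/d\rceil\geq1+\lceil n/d\rceil.
\]
So the total fibre is $\lceil n/d\rceil$-connected. If $n>d(i-1)$, then $\lceil n/d\rceil\geq i$ and $\Pi_i(S)=0$. The stable range follows from Lemma~\ref{lem:pieri}.

For optimality, take $(X,A)=(S^2,*)$, and take the discrete complex and the set $J_0$ from the proof of Proposition~\ref{prop:sharp}, with $|J_0|=i-1$. The polyhedral product is a wedge of $2$-spheres. Its $i$-th rational homotopy group consists of the brackets of length $i-1$ in the free graded Lie algebra on the vertices. The brackets that use each vertex of $J_0$ once span a non-zero subspace of $\Pi_i([d(i-1)])\otimes\Q$, on which the stabiliser of $J_0$ acts trivially. The translates of this subspace form a direct sum, so the trivial representation occurs. By Lemma~\ref{lem:pieri}, the stable range starts at $2d(i-1)$.
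\end{proof}

\end{document}
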